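# THE RANK AND ERROR OF EARLY STOPPED GRADIENT DESCENT IN OVERPARAMETRIZED MATRIX REGRESSION

Claude

*Autonomous unpublished manuscript*

Li, Ma and Zhang (2018) and Stöger and Soltanolkotabi (2021) proved that gradient descent on an overparametrized factorization, started near zero and stopped early, recovers a matrix of rank $r$ without any penalty. Soltanolkotabi, Stöger and Xie (2023) extended this to rectangular matrices. With $d$ the sum of the two dimensions, these results require $r^2d$ observations times a power of the condition number, whereas order $rd$ suffices for nuclear norm penalization. In this paper, we remove both the second factor $r$ and the condition number for factorizations $UV'$ of width at least $d$. Under a restricted isometry condition of order $O(r)$, whose constant is inversely proportional to the square root of a logarithm, the path has effective rank $O(r)$ and attains the minimax error rate. For Gaussian designs, $rd$ observations times a single logarithmic factor suffice. The results hold for gradient flow and for gradient descent with polynomially small steps.

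**1. Introduction.** Suppose that a $d_1\times d_2$ matrix $M$ of rank at most $r$ is observed through

$$(1.1)\qquad y=\mathcal A(M)+\varepsilon,\qquad \mathcal A(Z)_i=n^{-1/2}\langle A_i,Z\rangle,\quad i=1,\dots,n,$$

where the $A_i$ are known design matrices. Put $d=d_1+d_2$. Nuclear norm penalization estimates $M$ at the minimax rate from order $rd$ Gaussian measurements [Recht, Fazel and Parrilo (2010), Candès and Plan (2011)]. Another approach is to write the estimate as $UV'$ and run gradient descent on the unpenalized squared error. If $U$ and $V$ have many columns, this is a two-layer linear network that can fit any matrix. Its success must then come from the small starting point and the stopping time. Since Gunasekar et al. (2017), the problem has served as a basic test case for theories of implicit regularization.

Li, Ma and Zhang (2018) proved recovery for the factorization $UU'$ under a restricted isometry condition. Stöger and Soltanolkotabi (2021) allowed a random start and any width, and Soltanolkotabi, Stöger and Xie (2023) treated $UV'$. These papers require an isometry constant of order at most $r^{-1/2}\kappa^{-a}$, where $\kappa$ is the condition number of $M$ and $a>0$. For Gaussian designs, this means $n\gtrsim\kappa^{2a}r^2d$. Stöger and Zhu (2025) broke this quadratic barrier for a correctly specified rank and a spectral start. To our knowledge, it has remained open whether the barrier can be broken for overparametrized gradient descent from a small start.

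We show that it can. The factor $r^{-1/2}$ arises when one proves that no spurious direction grows along the path. This resembles the use of the irrepresentable condition to exclude every false selection by the LASSO. Zhang and Huang (2008) avoided that condition by allowing false selections and counting them. In their argument, upper sparse eigenvalues bound the number of selected variables, a bound on this number makes lower sparse eigenvalues applicable, and continuity of the path closes the loop. We follow this plan with singular directions in place of variables. An unpenalized path has no Karush–Kuhn–Tucker conditions to start from, so we use a matrix entropy instead.

Section 2 states the main theorem, and Section 3 derives the estimation rates. Section 4 verifies the conditions for random designs and random starts. Section 5 contains the proof of the main theorem. Section 6 compares it with related work and describes its limits.

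**2. Rank and error of the gradient descent path.** We write $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|$ for the Frobenius, nuclear and operator norms, the last being the Euclidean norm for vectors. The singular values of $Z$ are $s_1(Z)\ge s_2(Z)\ge\cdots$, padded with zeros.

For $U\in\mathbb R^{d_1\times k}$ and $V\in\mathbb R^{d_2\times k}$, gradient descent on $\|y-\mathcal A(UV')\|^2/2$ with step $\eta$ is

$$(2.1)\qquad U_{t+1}=U_t+\eta R_tV_t,\quad V_{t+1}=V_t+\eta R_t'U_t,\quad R_t=\mathcal A^*\{y-\mathcal A(U_tV_t')\}.$$

At time $\tau=t\eta$, the estimate is $X(\tau)=U_tV_t'$. The value $\eta=0$ stands for gradient flow. Let $F_t=(U_t',V_t')'\in\mathbb R^{d\times k}$.

The design satisfies the restricted isometry condition $\mathrm{RIP}(l,\delta)$ if

$$(2.2)\qquad \big|\|\mathcal A(Z)\|^2-\|Z\|_F^2\big|\le\delta\|Z\|_F^2\qquad\text{whenever }\operatorname{rank}(Z)\le l.$$

Define $|Z|_m=\|Z\|_F+\|Z\|_*/\sqrt m$. A standard consequence of $\mathrm{RIP}(2m,\delta)$ is that, for all $N$ and $Z$,

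$$(2.3)\qquad |\langle\mathcal A(N),\mathcal A(Z)\rangle-\langle N,Z\rangle|\le\delta|N|_m|Z|_m.$$

Indeed, for matrices of rank at most $m$, polarization gives the bound $\delta\|N\|_F\|Z\|_F$. In general, cut the singular value decomposition of $Z$ into consecutive blocks of rank $m$. Their Frobenius norms sum to at most $|Z|_m$, and likewise for $N$.

We compare the path with a matrix LASSO solution at a level $\lambda>0$,

$$(2.4)\qquad \widehat M\in\arg\min_Z\{\|y-\mathcal A(Z)\|^2/2+\lambda\|Z\|_*\}.$$

This matrix is used only in the analysis. Let $B\ge\max(\|y\|,\lambda)$. The start and the step are required to satisfy

$$(2.5)\qquad 2\alpha B\,I\preceq F_0F_0'\preceq\alpha^{3/4}B\,I,\qquad 0<\alpha\le\Big(\frac{c\lambda}{dB}\Big)^8,\qquad 0\le\eta\le\frac{\alpha^2}{B}.$$

In particular, $k\ge d$. With $L=\log(1/\alpha)$, the condition on the design is

$$(2.6)\qquad \mathrm{RIP}(2C_1q,\delta)\quad\text{with}\quad\delta\le c/\sqrt L.$$

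The following example identifies the accuracy to be expected at time $\tau$.

EXAMPLE 1. Let $\mathcal A$ be an isometry, $\varepsilon=0$, $\eta=0$ and $F_0F_0'=2\alpha BI$. Suppose that $M$ has $r$ nonzero singular values, all equal to $s$. Then $X(\tau)=x(\tau)M/s$, where $x(\tau)=2\alpha B\sinh\{2\int_0^\tau(s-x)\}\le\alpha Be^{2s\tau}$. At $\tau=L/(4s)$, we still have $x(\tau)\le\alpha^{1/2}B$. If $s\ge2\alpha^{1/2}B$, the error at that time is at least $L\sqrt r/(8\tau)$.

THEOREM 1. *There exist universal positive constants $c_0,c,C$ and an integer $C_1$ with the following property. Suppose that $\operatorname{rank}(\widehat M)\le q$ for an integer $q\ge1$, and that (2.5) and (2.6) hold. Then, for $0<\tau\le T\equiv c_0L/\lambda$,*

$$(2.7)\qquad s_{C_1q}(X(\tau))\le\alpha^{1/4}B,$$

$$(2.8)\qquad \|X(\tau)-\widehat M\|_F\le CL\sqrt q/\tau.$$

REMARK 1. The theorem is deterministic and holds for every $y$. It assumes no lower bound on the nonzero singular values and no gap between them. The width $k$ may be arbitrarily large.

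REMARK 2. The start, the step and the stopping time $T$ do not depend on $q$. If $\alpha$ and $\eta$ equal their upper bounds in (2.5), then $L\asymp\log(2dB/\lambda)$, and the number of iterations $T/\eta$ is polynomial in $dB/\lambda$.

**3. Estimation of a low-rank matrix.** To apply Theorem 1 in model (1.1), we need the rank and the error of $\widehat M$. Bounds for both are known [Candès and Plan (2011), Negahban and Wainwright (2011), McRae (2025)]. Their short proofs are included below.

THEOREM 2. *Suppose that (1.1) holds with $\|\mathcal A^*\varepsilon\|\le\lambda/2$, and that (2.5) and (2.6) hold with $q=288r$. Then (2.7) holds and, for $T/2\le\tau\le T$ and a universal constant $C$,*

$$(3.1)\qquad \|X(\tau)-M\|_F\le C\lambda\sqrt r,\qquad\|X(\tau)-M\|_*\le C\lambda r.$$

REMARK 3. For $\varepsilon\sim N(0,\sigma^2I/n)$, one may take $\lambda=16\sigma\sqrt{d/n}$; see Section 4. The squared error is then $O(\sigma^2rd/n)$, with no logarithmic factor. This is the minimax rate for restricted isometries [Candès and Plan (2011)]. For $\varepsilon=0$, the level $\lambda$ sets the target accuracy.

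PROOF OF THEOREM 2. Let $Z=\widehat M-M$. Let $Z_2$ be its projection on the matrices whose row and column spaces are orthogonal to those of $M$, and put $Z_1=Z-Z_2$. Then $\operatorname{rank}(Z_1)\le2r$ and $\|\widehat M\|_*\ge\|M\|_*+\|Z_2\|_*-\|Z_1\|_*$. Comparing the criterion (2.4) at $\widehat M$ and $M$ gives

$$\|\mathcal A(Z)\|^2\le3\lambda\|Z_1\|_*-\lambda\|Z_2\|_*.$$

Hence $\|Z\|_*\le4\sqrt{2r}\|Z\|_F$ and $|Z|_r\le7\|Z\|_F$. We may assume $\delta\le1/98$, so (2.3) gives $\|Z\|_F^2\le2\|\mathcal A(Z)\|^2$. It follows that

$$(3.2)\qquad\|\mathcal A(Z)\|\le6\lambda\sqrt r,\qquad\|Z\|_F\le9\lambda\sqrt r.$$

Suppose that $\widehat M$ has $l=288r+1$ pairs of singular vectors $(u_i,v_i)$ with nonzero singular values, and set $N=\sum_{i\le l}u_iv_i'$. The optimality conditions for (2.4) give

$$l\lambda=\langle N,\mathcal A^*\varepsilon\rangle-\langle\mathcal A(N),\mathcal A(Z)\rangle\le l\lambda/2+6\lambda\sqrt{2lr}.$$

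Thus $l\le288r$, a contradiction, and Theorem 1 applies. The first bound in (3.1) follows from (2.8) and (3.2). The second follows from the first and (2.7), since $d\alpha^{1/4}B\le\lambda$. □

**4. Random designs and random starts.** In this section, $C'$ and $c'$ denote positive universal constants.

PROPOSITION 1. (i) *If the entries of the $A_i$ are i.i.d. $N(0,1)$, $0<\delta<1$ and $n\ge C'ld/\delta^2$, then $\mathrm{RIP}(l,\delta)$ holds with probability at least $1-2e^{-c'n\delta^2}$.*

(ii) *If $\mathrm{RIP}(1,1)$ holds and $\varepsilon\sim N(0,\sigma^2I/n)$, then $\|\mathcal A^*\varepsilon\|\le8\sigma\sqrt{d/n}$ with probability at least $1-2e^{-d}$.*

(iii) *If $k\ge2d$ and $F_0$ has i.i.d. $N(0,32\alpha B/k)$ entries, then $2\alpha BI\preceq F_0F_0'\preceq128\alpha BI$ with probability at least $1-2e^{-c'k}$.*

PROOF. (i) The matrices of rank at most $l$ and unit Frobenius norm have a $1/10$-net of size at most $90^{(d+1)l}$ [Candès and Plan (2011), Lemma 3.1]. A difference of two such matrices splits into two orthogonal matrices of rank at most $l$. Therefore the supremum of the left side of (2.3) over such pairs is at most twice its maximum over the net. Bernstein's inequality and a union bound give the claim.

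(ii) The norm is at most twice the maximum of $|\langle\varepsilon,\mathcal A(uv')\rangle|$ over $1/4$-nets of the two unit spheres. There are at most $9^d$ such pairs, and each variable is centered normal with variance at most $2\sigma^2/n$.

(iii) The singular values of a standard Gaussian $d\times k$ matrix lie within $\sqrt d+t$ of $\sqrt k$ with probability at least $1-2e^{-t^2/2}$ [Davidson and Szarek (2001), Theorem II.13]. Take $t=0.04\sqrt k$. □

COROLLARY 1. *Let the design, the noise and the start be independent and distributed as in Proposition 1, with $\sigma>0$. Take $B\ge2(\|M\|_F+\sigma)$, $\lambda=16\sigma\sqrt{d/n}$, $\alpha=\{c\lambda/(dB)\}^8$ and $\eta\le\alpha^2/B$. If $\lambda\le B$ and*

$$(4.1)\qquad n\ge C'\,rd\,\log(2dB/\lambda),$$

*then, with probability at least $1-C'e^{-c'd}$, we have $\|X(\tau)-M\|_F^2\le C'\sigma^2rd/n$ for all $T/2\le\tau\le T$.*

This follows from Theorem 2, since $\|\varepsilon\|^2\le2\sigma^2$ with probability at least $1-e^{-n/8}$, and then $\|y\|\le B$.

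**5. Proof of Theorem 1.** Dividing $y,\lambda,X$ and $FF'$ by $B$, and multiplying $\tau$ and $\eta$ by $B$, we may assume $B=1$. The iteration multiplies $F$ on the left by a matrix that depends only on $FF'$. We may therefore replace $F_0$ by $(F_0F_0')^{1/2}$ and take $k=d$.

Put $m=C_1q$ and $\vartheta=\alpha^{1/4}$. Below, $C$ denotes universal constants that do not depend on $C_1,c_0$ or $c$. We will choose $C_1$ first and then take $c_0$ and $c$ small. Since $L\ge8\log(1/c)$ is then large, (2.5) gives

$$(5.1)\qquad d\vartheta\le\lambda^2,\quad Ld\vartheta\le\lambda,\quad T+1\le L/\lambda\le e^L,\quad\eta d^2T\le\alpha^{3/2},\quad\eta\sqrt d\le\vartheta.$$

For a $d_1\times d_2$ matrix $Z$, let

$$\mathcal S(Z)=\begin{pmatrix}0&Z\\Z'&0\end{pmatrix},\qquad J=\begin{pmatrix}I_{d_1}&0\\0&-I_{d_2}\end{pmatrix}.$$

Then $J\mathcal S(Z)J=-\mathcal S(Z)$, and the nonzero eigenvalues of $\mathcal S(Z)$ are $\pm s_j(Z)$. A symmetric matrix is written $Z=Z_+-Z_-$ in terms of its positive and negative parts. Table 1 lists the remaining notation.

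TABLE 1. *Matrices used in the proof*

| Matrix | Associated quantities |
|---|---|
| $Q=FF'$ | eigenvalues $x_1\ge\cdots\ge x_d$, eigenvectors $a_i$ |
| $\Sigma=\mathcal S(\widehat M)$ | eigenvalues $\mu_j$, eigenvectors $b_j$ |
| $Y=\mathcal S(X)=(Q-\bar Q)/2$ | $\bar Q=JQJ$, $W=F'JF$ |
| $D=\mathcal S(\Delta)=\Sigma-Y$ | $\Delta=\widehat M-X$, $e=\Vert\Delta\Vert_F$, $\bar e^2=e^2+\lambda^2$ |
| $G=\mathcal S(\mathcal A^*\{y-\mathcal A(X)\})$ | $\Gamma=\mathcal S(\mathcal A^*\{y-\mathcal A(\widehat M)\})$ |
| $P_s=Q(Q+sI)^{-1}$ | $P=P_\alpha$ |

The optimality conditions for (2.4) imply

$$(5.2)\qquad\|\Gamma\|\le\lambda,\qquad\Gamma\Sigma=\lambda|\Sigma|.$$

Moreover, $\|y-\mathcal A(\widehat M)\|\le1$, so $\|\widehat M\|_F\le3$ by (2.2).

For gradient flow, $\dot F=HF$ with $H=G$. For $\eta>0$, we interpolate by $F(t\eta+u)=(I+uG_t)F_t$, where $G_t=G(t\eta)$ and $0\le u\le\eta$. Then $\dot F=HF$ with $H=G_t(I+uG_t)^{-1}$. In both cases $H$ is symmetric, the path is piecewise analytic, and

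$$\dot Q=HQ+QH.$$

Let $\tau^*$ be the largest time in $[0,T]$ such that, throughout $[0,\tau^*]$,

$$(5.3)\qquad x_m\le\vartheta,\qquad\|y-\mathcal A(X)\|\le3,\qquad\|W-W(0)\|\le\alpha.$$

Here $x_m=0$ if $m>d$. At time zero these inequalities are strict, and the residual norm is at most 2. We work on $[0,\tau^*]$ and prove that they are still strict at $\tau^*$, which forces $\tau^*=T$.

There are four steps. Step 1 collects consequences of (5.3). Step 2 shows that an entropy decreases along the path. Step 3 converts this decrease into an error bound. Step 4 uses the error bound to count the large eigenvalues of $Q$.

*Step* 1. Since $2Y\preceq Q$, we have $s_m(X)\le\vartheta$, and so $s_{2m}(\Delta)\le\vartheta$. Thus

$$(5.4)\qquad\|\Delta\|_*\le\sqrt{2m}\,e+d\vartheta,\qquad\big|\|\mathcal A(\Delta)\|^2-e^2\big|\le e^2/2+\lambda^2,$$

where the second inequality uses (2.3). As $\|\mathcal A(\Delta)\|\le4$, it follows that $e\le C$ and $\|X\|\le C$.

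By (2.5) and (5.3), the singular values of $W$ lie in $[\alpha,2\alpha^{3/4}]$. We have $\|Q\bar Q\|\le x_1\|W\|$ and

$$(Q+\bar Q)^2-(2Y)^2=2(Q\bar Q+\bar QQ).$$

For positive semidefinite matrices, $\|Z_1^{1/2}-Z_2^{1/2}\|\le\|Z_1-Z_2\|^{1/2}$ [Bhatia (1997), Theorem X.1.1]. Hence $\|Q-2Y_+\|\le(x_1\|W\|)^{1/2}$, which implies $x_1\le C$. Also, $\|Q^{1/2}\bar Q\|=\|WF'\|\le C\alpha^{3/4}$. Therefore

$$(5.5)\qquad\|Q-2Y_+\|=\|\bar Q-2Y_-\|\le C\vartheta,\qquad\|P_s^{1/2}\bar Q\|\le C\alpha^{3/4}s^{-1/2}.$$

The lower bound on $W$ gives $F'\bar QF=W^2\succeq\alpha^2I$, that is, $\bar Q\succeq\alpha^2Q^{-1}$. The function $x/(x+\alpha)$ is operator monotone, so

$$JPJ=\bar Q(\bar Q+\alpha I)^{-1}\succeq\alpha(Q+\alpha I)^{-1}=I-P.$$

If $Z\succeq0$ commutes with $J$, then $\operatorname{tr}(ZP)=\operatorname{tr}(ZJPJ)\ge\operatorname{tr}\{Z(I-P)\}$. Consequently,

$$(5.6)\qquad\operatorname{tr}(ZP)\ge\operatorname{tr}(Z)/2.$$

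We next bound the effect of discretization. By (2.2), $\|\mathcal A^*v\|\le2\|v\|$ and $\|\mathcal A(Z)\|\le2\|Z\|_*$. Thus $\|G\|\le C$, and $X$ moves by at most $C\eta d$ in nuclear norm during one step. It follows that $\|H-G\|\le C\eta d$ and $\|H\|\le C$. Since $GJ+JG=0$,

$$\|\dot W\|=\|F'(HJ+JH)F\|\le C\eta d.$$

Similarly,

$$\frac{\mathrm d}{\mathrm d\tau}\|y-\mathcal A(X)\|^2=-2\|GF\|_F^2-2\operatorname{tr}\{G(H-G)Q\}\le C\eta d^2.$$

By (5.1), the integrals of these upper bounds are at most $C\alpha^{3/2}$. So the last two inequalities in (5.3) are strict, and the squared residual norm increases by at most $\lambda^2$ over any interval.

Now $\|y-\mathcal A(X)\|^2=\|y-\mathcal A(\widehat M)\|^2+\operatorname{tr}(\Gamma D)+\|\mathcal A(\Delta)\|^2$. By (5.2) and (5.4), $|\operatorname{tr}(\Gamma D)|\le e^2/4+Cm\lambda^2$. We conclude that

$$(5.7)\qquad e(\tau)^2\le7e(u)^2+Cm\lambda^2,\qquad u\le\tau.$$

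Finally, write $H=D+\Gamma+E$, so that $E=\mathcal S(\mathcal A^*\mathcal A(\Delta)-\Delta)+(H-G)$. Apply (2.3) to the off-diagonal blocks of an arbitrary $d\times d$ matrix $N$. Together with (5.1) and (5.4), this gives

$$(5.8)\qquad|\operatorname{tr}(NE)|\le\omega|N|_m,\qquad\omega\equiv C(\delta e+d\vartheta).$$

*Step* 2. For $x\ge0$, define

$$h(\mu,x)=x-2\mu\log(1+x/\alpha)-\inf_{z\ge0}\{z-2\mu\log(1+z/\alpha)\}\ge0.$$

The array $\pi_{ij}=(a_i'b_j)^2$ is doubly stochastic. Our entropy is

$$K\equiv\sum_{i,j}\pi_{ij}h(\mu_j,x_i)=\operatorname{tr}Q-2\operatorname{tr}\{\Sigma\log(I+Q/\alpha)\}+\text{constant}.$$

It is nonnegative. In this step, we prove

$$(5.9)\qquad\dot K\le-e^2+Cm\lambda^2.$$

For symmetric $Z_1$ and $Z_2$, introduce the symmetric bilinear form

$$\langle Z_1,Z_2\rangle_Q=\int_\alpha^\infty\operatorname{tr}\{Z_1P_sZ_2(I-P_s)\}\frac{\mathrm ds}{s}=\sum_{i,j}\psi_{ij}(a_i'Z_1a_j)(a_i'Z_2a_j),$$

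where

$$\psi_{ij}=\frac{x_i+x_j}2\int_\alpha^\infty\frac{\mathrm ds}{(x_i+s)(x_j+s)}.$$

The derivative of $\log(I+Q/\alpha)$ is $\int_\alpha^\infty(Q+sI)^{-1}\dot Q(Q+sI)^{-1}\mathrm ds$, and $a_i'\dot Qa_j=(x_i+x_j)a_i'Ha_j$. Hence

$$\dot K=2\operatorname{tr}(QH)-4\langle\Sigma,H\rangle_Q.$$

Since $\psi_{ii}=x_i/(x_i+\alpha)$, we have $|\langle Q,Z\rangle_Q-\operatorname{tr}(QZ)|\le d\alpha\|Z\|$. Integrating the last bound in (5.5) gives $|\langle\bar Q,Z\rangle_Q|\le Cd\vartheta\|Z\|$. Thus, for symmetric $Z$,

$$(5.10)\qquad|2\langle Y,Z\rangle_Q-\operatorname{tr}(QZ)|\le Cd\vartheta\|Z\|.$$

With $Z=H$ and $\Sigma=D+Y$, this yields

$$(5.11)\qquad\dot K\le-4\langle D,D\rangle_Q-4\langle D,\Gamma\rangle_Q-4\langle D,E\rangle_Q+Cd\vartheta.$$

We treat the three bilinear terms in turn.

For the first term, put $\bar x=(x_i+x_j)/2$. The inequality $(x_i+s)(x_j+s)\le(\bar x+s)^2$ and concavity give

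$$\psi_{ij}\ge\frac{\bar x}{\bar x+\alpha}\ge\frac12\Big(\frac{x_i}{x_i+\alpha}+\frac{x_j}{x_j+\alpha}\Big).$$

As $D^2$ commutes with $J$, (5.6) implies

$$(5.12)\qquad\langle D,D\rangle_Q\ge\operatorname{tr}(D^2P)\ge\|D\|_F^2/2=e^2.$$

For the second term, (5.2) gives $\operatorname{tr}(\Sigma P_s\Gamma)=\lambda\operatorname{tr}(|\Sigma|P_s)$ and

$$\operatorname{tr}(\Sigma P_s\Gamma P_s)=\sum_j\mu_j(P_sb_j)'\Gamma(P_sb_j)\le\lambda\operatorname{tr}(|\Sigma|P_s^2).$$

Since $\int_\alpha^\infty P_s(I-P_s)\,\mathrm ds/s=P$, we obtain from (5.6) that

$$\langle\Sigma,\Gamma\rangle_Q\ge\lambda\operatorname{tr}(|\Sigma|P)\ge\lambda\|\widehat M\|_*.$$

On the other hand, $\operatorname{tr}(Q\Gamma)=2\langle X,\mathcal A^*\{y-\mathcal A(\widehat M)\}\rangle$, so (5.10) gives $\langle Y,\Gamma\rangle_Q\le\lambda\|X\|_*+Cd\vartheta$. By (5.4),

$$(5.13)\qquad-4\langle D,\Gamma\rangle_Q\le4\lambda\|\Delta\|_*+Cd\vartheta\le e^2/2+Cm\lambda^2.$$

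For the third term, let $N_s=(I-P_s)DP_s$. Since $s_{4m}(D)\le\vartheta$, we have $s_{4m}(N_s)\le\vartheta\|P_s\|$ and

$$|N_s|_m\le3\|N_s\|_F+d\vartheta\|P_s\|.$$

Moreover, $\|N_s\|_F^2\le\|P_s\|\operatorname{tr}\{DP_sD(I-P_s)\}$ and

$$\int_\alpha^\infty\|P_s\|\frac{\mathrm ds}s=\log(1+x_1/\alpha)\le CL.$$

By (5.8) and the Cauchy–Schwarz inequality,

$$4|\langle D,E\rangle_Q|\le C\omega\big(\sqrt L\,\langle D,D\rangle_Q^{1/2}+Ld\vartheta\big)\le2\langle D,D\rangle_Q+CL\omega^2.$$

For small $c$, (2.6) and (5.1) give $CL\omega^2\le e^2/2+C\lambda^2$. Inserting these bounds and (5.13) in (5.11), and then using (5.12), proves (5.9).

*Step* 3. In this step, we prove

$$(5.14)\qquad\int_0^{\tau^*}(\tau+1)e(\tau)^2\,\mathrm d\tau\le CL^2q.$$

We need a scalar lemma.

LEMMA 1. *For $|\mu|\le3$ and $0\le x\le C$,*

$$h(\mu,x)\le\begin{cases}x+CL|\mu|\,x/(x+\alpha),&\mu\le0,\\ x+CL\mu,&\mu>0,\\ CL\{(2\mu-x)^2+\alpha^2\}/\mu,&\mu\ge\alpha.\end{cases}$$

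PROOF. The infimum defining $h$ is attained at $z=(2\mu-\alpha)_+$. For $\mu\le0$, it is zero, and we use $\log(1+t)\le\{1+\log(1+t)\}t/(1+t)$. For $\mu>0$, it is at least $-2\mu\log(1+2\mu/\alpha)$. For $\mu\ge\alpha$, we have $h=2\mu(t-1-\log t)$ with $t=(x+\alpha)/(2\mu)$, and $t-1-\log t\le\{1+\log_+(1/t)\}(t-1)^2$. □

The maps $Z\mapsto Z_\pm$ are contractions in Frobenius norm. By (5.5), therefore,

$$(5.15)\qquad\begin{aligned}\sum_{i,j}\pi_{ij}(2\mu_j^+-x_i)^2&=\|2\Sigma_+-Q\|_F^2\le C\bar e^2,\\ \sum_{i,j}\pi_{ij}\frac{(\mu_j^-)^2x_i}{x_i+\alpha}&=\|P^{1/2}\Sigma_-\|_F^2\le C\bar e^2.\end{aligned}$$

The pairs with $i<m$ or $\mu_j>0$ have total weight at most $2m$. For every other pair, $|2\mu_j^+-x_i|\le\vartheta$. Hence

$$(5.16)\qquad\sum_{i,j}\pi_{ij}|2\mu_j^+-x_i|\le C\sqrt m\,\bar e.$$

For $\theta\ge\lambda$, let $g(\theta)=\sum_j\mu_j\mathbf 1\{0<\mu_j<\theta\}$. Apply the last bound of Lemma 1 when $\mu_j\ge\theta$, and the first two otherwise. In the latter cases use $x_i\le2\mu_j^++|2\mu_j^+-x_i|$. When $\mu_j\le-\theta$, also use $|\mu_j|\le\mu_j^2/\theta$. The spectrum of $\Sigma$ is symmetric, so (5.15) and (5.16) yield

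$$(5.17)\qquad K\le C\{Lg(\theta)+L\bar e^2/\theta+\sqrt m\,\bar e\}.$$

Take $\theta=\theta(\tau)=C_2L/(\tau+1)$ with a large universal constant $C_2$. By (5.1), $\theta\ge\lambda$. Then (5.17) becomes

$$K\le(\tau+1)\bar e^2/2+CLg(\theta)+Cm/(\tau+1).$$

Combining this with (5.9), we find

$$\frac{\mathrm d}{\mathrm d\tau}\{(\tau+1)K\}\le-\frac{\tau+1}2e^2+C\Big\{Lg(\theta)+\frac m{\tau+1}+(\tau+1)m\lambda^2\Big\}.$$

A positive eigenvalue $\mu_j$ contributes to $g(\theta(\tau))$ for a time of at most $C_2L/\mu_j$. Thus

$$(5.18)\qquad\int_0^\infty g(\theta(\tau))\,\mathrm d\tau\le C_2Lq.$$

Lemma 1 gives $K(0)\le CLq$, and $K\ge0$ throughout. Integration therefore bounds the left side of (5.14) by $C(L^2q+mL+c_0^2mL^2)$. This proves (5.14) when $c_0^2\le1/C_1$ and $L\ge C_1$. In particular, the constant in (5.14) does not depend on $C_1$.

*Step* 4. It remains to prove $x_m(\tau^*)<\vartheta$. We may assume $m\le d$. Define

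$$\Psi=\sum_{i\le m}\log\{1+\min(x_i,\vartheta)/\alpha\}.$$

By (2.5), $\Psi(0)\le m(L/4+1)$. If $x_m(\tau^*)=\vartheta$, then $\Psi(\tau^*)\ge3mL/4$, and so

$$(5.19)\qquad\Psi(\tau^*)-\Psi(0)\ge m(L/2-1).$$

By Rellich's theorem, the eigenvalues and eigenvectors of the piecewise analytic symmetric path $Q$ can be taken piecewise analytic. Hence $\dot x_i=2x_ia_i'Ha_i$ almost everywhere, and

$$\dot\Psi=2\operatorname{tr}(NH),\qquad N=\sum_{i\le m:\ x_i<\vartheta}\frac{x_i}{x_i+\alpha}\,a_ia_i'.$$

Decompose $H=\Sigma-Q/2+\bar Q/2+\Gamma+E$. The term $-Q/2$ contributes a nonpositive amount. By (5.5), (5.2) and (5.8),

$$\operatorname{tr}(N\bar Q)\le Cm\vartheta,\qquad\operatorname{tr}(N\Gamma)\le m\lambda,\qquad\operatorname{tr}(NE)\le2\sqrt m\,\omega.$$

If $x_i<\vartheta$ and $\mu_j\ge\theta$, then $2\mu_j-x_i\ge\mu_j$, so $\mu_j\le(2\mu_j-x_i)^2/\theta$. Thus (5.15) gives $\operatorname{tr}(N\Sigma)\le g(\theta)+C\bar e^2/\theta$. Altogether,

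$$(5.20)\qquad\dot\Psi\le C\{g(\theta)+(\tau+1)\bar e^2/L+m\lambda+\delta\sqrt m\,e\}.$$

By (5.18), (5.14) and (5.1), the first two terms integrate to at most $CLq$. The third integrates to at most $c_0mL$. For the fourth, the Cauchy–Schwarz inequality and (2.6) give

$$\delta\sqrt m\int_0^{\tau^*}e\,\mathrm d\tau\le\delta\sqrt m\,\{CL^2q\log(T+1)\}^{1/2}\le CcLm.$$

Consequently,

$$\Psi(\tau^*)-\Psi(0)\le C_3L\{q+(c_0+c)m\}$$

for a universal constant $C_3$ independent of $C_1$. Choose $C_1\ge10C_3$, and then take $c_0$ and $c$ small enough for all earlier requirements and for $c_0+c\le1/(10C_3)$. The right side is then at most $mL/5$, which contradicts (5.19).

All inequalities in (5.3) are thus strict at $\tau^*$, so $\tau^*=T$. This proves (2.7). To obtain (2.8), multiply (5.7) by $u$ and integrate over $0\le u\le\tau$. By (5.14),

$$\tau^2e(\tau)^2\le CL^2q+Cm\lambda^2\tau^2\le CL^2q,$$

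since $\lambda\tau\le c_0L$ and $mc_0^2\le q$. □

**6. Related results and final remarks.** The closest result is that of Soltanolkotabi, Stöger and Xie (2023), who studied (2.1) from a small random start. Their analysis separates signal directions from the rest and controls the design error $\mathcal A^*\mathcal A(\Delta)-\Delta$ in operator norm. Passing between this norm and the Frobenius norm costs $\sqrt r$ in the isometry constant. The same cost appears in Li, Ma and Zhang (2018), Stöger and Soltanolkotabi (2021), and the analysis of incremental learning by Jin et al. (2023). Ding et al. (2022) obtained statistical rates for the symmetric factorization with noise, also at a sample size quadratic in $r$. In (5.8), the design error is tested only against matrices of effective rank $O(r)$, so this cost does not arise.

Stöger and Zhu (2025) and Cai, Wu and Xia (2025) reached sample sizes linear in $r$ for gradient descent and Riemannian gradient descent, respectively. Both use Gaussian measurements, the true rank and a spectral start. McRae (2025) and R. Y. Zhang (2026) studied the matrix LASSO and its rank-constrained versions under restricted isometry. In those problems, low rank is enforced by a constraint or a penalty. Theorem 1 has neither.

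Gunasekar et al. (2017) conjectured that gradient flow from a vanishing start selects the interpolant of least nuclear norm. Li, Luo and Lyu (2021) gave counterexamples for general designs. Theorem 1 shows that, under (2.6), the early stopped path comes within $O(\lambda\sqrt q)$ of the nuclear norm penalized solution.

Several ingredients of the proof come from elsewhere. The counting and continuation scheme is that of Zhang and Huang (2008). The conservation of $W$ under gradient flow is due to Arora, Cohen and Hazan (2018) and Du, Hu and Lee (2018). The function $K$ is a regularized quantum relative entropy, and its scalar representation through $\pi_{ij}$ is the device of Nussbaum and Szkoła (2009). Related entropies underlie matrix mirror descent [Ghai, Hazan and Singer (2020), Wu and Rebeschini (2021)]. Varre et al. (2023) used one to describe the singular values of two-layer linear networks. The factorized flow is not a mirror flow in general. What we add is (5.9): the weights $\psi_{ij}$ caused by noncommutativity cost only a factor $\sqrt L$ in the isometry constant.

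Our results have four limits.

- The sample size (4.1) contains a logarithmic factor, so the limit $\alpha\to0$ at fixed $n$ is not covered. We do not know whether this factor is necessary.
- We require width $k\ge d$, whereas the earlier results also cover narrower factorizations.
- Our step size, though polynomial, is much smaller than those allowed in the earlier results. It is used to keep $W$ nearly constant.
- The proof of (5.6) uses both factors. Theorem 2 includes positive semidefinite targets, but it does not cover the parametrization $UU'$.
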